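\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{mathabx}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\s}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fx}{\mathfrak x}
\newcommand{\fy}{\mathfrak y}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Lef}{\operatorname{Lef}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\spinc}{{\rm spin}^c}
\newcommand{\hmred}{HM^{\rm red}}
\newcommand{\hmto}{\widecheck{HM}}
\newcommand{\hmbar}{\overline{HM}}
\newcommand{\lsw}{\lambda_{\rm SW}}
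\newcommand{\etasig}{\eta_{\sign}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title[Monopole Lefschetz numbers via free actions]{On the monopole Lefschetz number of a branched cover via free actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma$ be a rational homology sphere obtained as a cyclic cover of an integral homology sphere branched along a knot. Lin, Ruberman, and Saveliev expressed the Lefschetz number of the covering translation on the reduced monopole Floer homology of $\Sigma$ through the Casson invariant, the Tristram--Levine signatures, and the Fr{\o}yshov invariant. We give a short proof of their formula for covers of every degree. We compare the $+1$ and $+2$ surgeries on the fixed knot, on which the action is free, using the Hopf trace formula and the surgery exact triangle. The argument uses neither orbifold gauge theory nor the Seiberg--Witten invariant of the mapping torus and its splitting theorem.
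\end{abstract}
\maketitle

\section{Introduction}
An orientation preserving diffeomorphism of a 3-manifold induces an automorphism of the monopole Floer homology of Kronheimer and Mrowka \cite{KM}. This automorphism is hard to compute, but its Lefschetz number can sometimes be expressed through more familiar invariants. Lin, Ruberman, and Saveliev did this for double branched covers of links in $S^3$ in \cite{LRS2}, and for cyclic branched covers of knots in homology spheres in \cite{LRS3}. In this paper we give a short proof of the latter result, working directly with the Floer homology of rational homology spheres.

Fix an oriented integral homology 3-sphere $Y$, a knot $K\subset Y$, and $n\ge 2$. Write $\Sigma$ for the $n$-fold cyclic cover of $Y$ branched along $K$ and $\tau$ for the covering translation, and suppose that $H_1(\Sigma;\Q)=0$. The finite group $H_1(\Sigma)$ is a quotient of the Alexander module of $K$, so $\tau_*-1$ is invertible on it. Hence $\tau$ fixes exactly one $\spinc$ structure $\s$ on $\Sigma$, and by uniqueness $\s$ is self-conjugate. Floer homology will always have rational coefficients.

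\begin{introthm}[Lin--Ruberman--Saveliev \cite{LRS3}]\label{T:A}
The Lefschetz number of the automorphism $\tau_*$ of $\hmred(\Sigma,\s)$ is
\[
\Lef(\tau_*)\,=\,n\cdot\lambda(Y)\,+\,\frac18\,\sum_{m=1}^{n-1}\sign_{m/n}(K)\,-\,h(\Sigma,\s).
\]
Here $\lambda$, $\sign_{m/n}$, and $h$ denote the Casson invariant, the Tristram--Levine signatures, and the Fr{\o}yshov invariant.
\end{introthm}

We deduce this from two general statements. For a rational homology sphere $M$ and an orientation preserving diffeomorphism $\tau$ of $M$ fixing a $\spinc$ structure $\s$, define the normalized Lefschetz number as in \cite{LRS3},
\[
\Lambda(M,\s,\tau)\,=\,\Lef\big(\tau_*\,|\,\hmred(M,\s)\big)+h(M,\s).
\]
The first statement computes $\Lambda$ for free actions. The \emph{signature defect} of an unbranched $n$-fold cover $M\to M'$ is
\[
\df(M\to M')\,=\,n\cdot\etasig(M')-\etasig(M),
\]
where the $\eta$--invariants refer to any metric on $M'$ and its pull back. It does not depend on the metric \cite{APS}.

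\begin{introthm}\label{T:B}
Suppose that $\tau$ generates a free action of $\Z/n$ on $M$ with quotient $M'$. Then $\s$ is the pull back of exactly $n$ $\spinc$ structures $\ft_1,\dots,\ft_n$ on $M'$, and
\[
\Lambda(M,\s,\tau)\,=\,\sum_{k=1}^{n}\Lambda(M',\ft_k,\id)\,+\,\frac18\,\df(M\to M').
\]
\end{introthm}

The second statement is a surgery formula. Suppose instead that $\tau$ acts on a tubular neighborhood $S^1\times D^2$ of a null-homologous knot in $M$ by a rotation of $D^2$, possibly the trivial one. Then $\tau$ is a translation on the boundary torus of the knot exterior $N$, so it extends to the manifold $M_p$ obtained by $p$-surgery, for any integer $p\ge1$. There are $p$ $\spinc$ structures $\ft$ on $M_p$ which agree with $\s$ on $N$, and $\tau$ fixes each of them. Let $\Lambda_p(M,\tau)$ be the sum of the corresponding $p$ numbers $\Lambda(M_p,\ft,\tau)$.

\begin{introthm}\label{T:C}
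If $\s$ is self-conjugate then, for all $p\ge 1$,
\[
\Lambda_{p+1}(M,\tau)-\Lambda_p(M,\tau)\,=\,\Lambda(M,\s,\tau)-\frac{p-1}{12}.
\]
\end{introthm}

\subsection{Motivation}
We know of two earlier proofs of Theorem \ref{T:A}. Both compute the invariant $\lsw(X)$ of Mrowka, Ruberman, and Saveliev \cite{MRS} for the mapping torus $X$ of $\tau$. This invariant is defined using index theory on manifolds with periodic ends, and one returns to Floer homology through the splitting theorem $\lsw(X)=-\Lambda(\Sigma,\s,\tau)$ of \cite{LRS1}. In \cite{LRS3}, the computation uses monopoles on the quotient orbifold, gluing along the boundary of the knot exterior, and splitting formulas for $\eta$--invariants and spectral flow. Ma \cite{Ma} instead proves a torus surgery formula for $\lsw$, by means of moduli spaces on manifolds with $T^3$ ends, periodic spectral flow, and an end-periodic excision principle. His method also computes $\lsw(X)$ when $b_1(\Sigma)>0$, a case outside the scope of Theorem \ref{T:A}.

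Theorem \ref{T:A} does not mention $X$, and our aim is to prove it without $X$. Beyond the foundations in \cite{KM}, we quote two results from gauge theory. One is the ordinary surgery exact triangle. The other, which the earlier proofs also need, is the theorem of Lim \cite{Lim} in the form given to it by Fr{\o}yshov \cite[Theorem 5]{F}: for every integral homology sphere $Y$,
\begin{equation}\label{E:casson}
\chi(\hmred(Y))+h(Y)\,=\,\lambda(Y),
\end{equation}
with the sign conventions of \cite{LRS1}.

\subsection{An outline of the proof}
The action on the $p$-surgery $\Sigma_p$ along the fixed knot is free, and its quotient is the $np$-surgery $Y_{np}$ along $K$. Up to additive constants depending only on $n$, Theorems \ref{T:C}, \ref{T:B}, and \ref{T:C} again give
\begin{align*}
\Lambda(\Sigma,\s,\tau)&=\Lambda_2(\Sigma,\tau)-\Lambda_1(\Sigma,\tau)\\
&=\Lambda_{2n}(Y,\id)-\Lambda_n(Y,\id)+\tfrac18\textstyle\sum_m\sign_{m/n}(K)\\
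&=n\cdot\lambda(Y)+\tfrac18\textstyle\sum_m\sign_{m/n}(K),
\end{align*}
and the unknot shows that the constants cancel. Theorem \ref{T:B} is proved in Section \ref{S:free} by taking the trace on the Floer chain complex. Only diagonal entries matter, so no equivariant transversality for trajectories is needed. Theorem \ref{T:C} is proved in Section \ref{S:surgery}, the signature defects are found in Section \ref{S:sign}, and Section \ref{S:proof} completes the argument.

Several of the ideas come from earlier work. Making the action free by surgery on the fixed knot is Ma's idea \cite{Ma}. The analogue of Theorem \ref{T:B} for $\lsw$ and integral homology spheres, including the cancellation of the Dirac $\eta$--invariants, is due to Ruberman and Saveliev \cite[Section 7]{RS}. Lidman and Manolescu \cite{LM} studied covering spaces through fixed sets in the Coulomb slice, and chain level traces are related to $\Lambda$ in \cite{F,LRS1}. For $\tau=\id$, Theorem \ref{T:C} is a version of the Casson--Walker surgery formula; compare \cite{MW}. The method of truncating an exact triangle is taken from Ozsv\'ath and Szab\'o \cite{OS}, and it was applied to Lefschetz numbers in \cite{LRS2}. What we add is a direct Floer theoretic proof of Theorem \ref{T:B}, and the comparison of \emph{two} free surgeries. The latter keeps every 3-manifold in the Floer theoretic argument a rational homology sphere, so that the zero surgery and the Alexander polynomial never appear.

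%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Counting invariant monopoles}\label{S:free}
We follow the conventions of \cite{KM}. For a rational homology sphere $M$, the space $\hmto(M,\s)$ has a rational grading $\gr$, which is bounded below, and a mod 2 grading, which supplies the signs in Lefschetz numbers. The image of $\hmbar(M,\s)$ in it is called the \emph{tower}. The tower is even in the mod 2 grading and has one copy of $\Q$ in each of the degrees $-2h(M,\s)+2i$, $i\ge0$. The quotient by the tower is the finite dimensional space $\hmred(M,\s)$.

The reducible generators, as well as the reducible solutions on a mapping cylinder, are oriented by the complex structure on spinors \cite[Section 20.3]{KM}. Thus a diffeomorphism $\tau$ fixing $\s$ respects the orientations of these generators and acts as the identity on $\hmbar(M,\s)$. It follows that, for any sufficiently large degree $\nu$ occurring in the tower,
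\begin{equation}\label{E:trunc}
\Lef\big(\tau_*\,|\,\hmto_{<\nu}(M,\s)\big)\,=\,\Lambda(M,\s,\tau)+\nu/2.
\end{equation}
In the rest of this section, $\tau$ is as in Theorem \ref{T:B}. We allow $n=1$.

\subsection{Configurations on covering spaces}\label{S:config}
Pull back a metric from $M'$, and fix a $\spinc$ connection $B_0$ on $M$ with flat determinant. It is unique up to gauge, so $\tau$ lifts to the spinor bundle preserving Clifford multiplication and $B_0$. The lift is unique up to a constant in $S^1$, and its $n$-th power is such a constant. Hence there are exactly $n$ lifts $\tau_1,\dots,\tau_n$ with $\tau_k^n=1$, and their quotients $\ft_1,\dots,\ft_n$ are the $\spinc$ structures which pull back to $\s$. They differ by the flat line bundles associated with the characters of $\Z/n$. These bundles are pairwise non-isomorphic because $b_1(M')=0$, so the $\ft_k$ are distinct.

The space of configurations modulo gauge is $\V/S^1$, where
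\[
\V=\{(b,\Psi)\mid d^*b=0\}
\]
is the Coulomb slice at $B_0$, completed in a high Sobolev norm. The compact abelian group $G=S^1\times\Z/n$ generated by $S^1$ and the $\tau_k$ acts linearly on $\V$ and preserves the Chern--Simons--Dirac functional $\LL$. The fixed subspace $\V_k$ of $\tau_k$ is the Coulomb slice of $(M',\ft_k)$, and $\LL/n$ restricts on it to the functional of $(M',\ft_k)$. If $\tau$ fixes the class of an irreducible $v\in\V$, then $\tau_1v=zv$ for a unique $z\in S^1$, and $z^n=1$. Therefore, \emph{the irreducible fixed set of $\tau$ in $\V/S^1$ is the disjoint union of the irreducible parts of the $\V_k/S^1$}.

Let $D$ be the Dirac operator of $B_0$. Choose an orthonormal basis of eigenspinors $\psi_j$ of $D$, with eigenvalues $\mu_j$, so that each $\psi_j$ lies in one of the $\V_k$. The spectrum of $D$ is the union of the Dirac spectra of the $(M',\ft_k)$. In particular, the invariant $\xi=(\eta(D)+\dim_{\mathbb C}\ker D)/2$ satisfies
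\begin{equation}\label{E:xi}
\xi(M,\s)=\sum_{k=1}^n\xi(M',\ft_k).
\end{equation}

\subsection{Perturbations}
Since $b_1(M)=0$, a cylinder function in the sense of \cite[Section 11.1]{KM} is a smooth, compactly supported, $S^1$--invariant function of finitely many coordinates on $\V$, each given by the $L^2$ product with a smooth form or spinor. A series of cylinder functions whose coefficients decay fast enough is a tame perturbation \cite[Theorem 11.6.1]{KM}.

\begin{lem}\label{L:pert}
There is a $G$--invariant tame perturbation $f_0$ such that
\begin{itemize}
\item[(1)] the origin is the only reducible critical point of $\LL+f_0$, and it is non-degenerate;
\item[(2)] the spinor part of the Hessian at the origin is diagonal in the basis $\psi_j$, with distinct eigenvalues, the $j$-th of which is negative if $\mu_j<0$ and positive otherwise;
\item[(3)] the irreducible critical points in $\V/S^1$ are non-degenerate.
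\end{itemize}
The restriction of $f_0/n$ to $\V_k$ is a tame perturbation for $(M',\ft_k)$ with the same three properties.
\end{lem}

\begin{proof}
Choose a compactly supported smooth function $\beta$ with $\beta(x)=x/2$ near $0$, and let
\[
f_1(b,\Psi)=\sum_j\epsilon_j\,\beta\big(|\langle\Psi,\psi_j\rangle|^2\big).
\]
This function is $G$--invariant, its gradient vanishes on the reducibles, and it changes the eigenvalues at the origin to $\mu_j+\epsilon_j$. For generic $\epsilon_j>0$ decaying fast enough, it is tame on $M$ and on $M'$ and satisfies (1) and (2). The origin is then an isolated critical point of $F=\LL+f_1$, so the set $Z\subset\V$ of irreducible critical points is compact.

To arrange (3), we reduce to finite dimensions. The $L^2$ gradient of $F$ on $\V$ is $l+c$, where $l=(*d,D)$ and $c:\V\to\V$ is smooth. Let $P$ be the orthogonal projection onto the sum $V$ of the eigenspaces of $l$ with eigenvalues in $[-R,R]$. The closed convex hull of $Z$ is compact, so $dc$ is bounded on an invariant convex neighborhood $\mathcal U$ of $Z$. For large $R$, the derivative of
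\[
\Phi(v)=v+l^{-1}(1-P)\,c(v)
\]
is within $1/2$ of the identity on $\mathcal U$, and so $\Phi$ is an open embedding of $\mathcal U$. Since $P\Phi=P$, the set
\[
S=\{v\in\mathcal U\mid(1-P)\grad F(v)=0\}=\mathcal U\cap\Phi^{-1}(V)
\]
is a $G$--manifold which $P$ maps diffeomorphically onto an open subset of $V$. For any smooth function $g$ on $V$, the derivative of $F+g\circ P$ along $\ker P$ vanishes exactly on $S$, and $\ker P$ is complementary to $TS$. Hence the critical points of $F+g\circ P$ in $\mathcal U$ are those of its restriction to $S$, and the two Hessians have the same kernel.

On a finite dimensional $G$--manifold, the invariant functions with non-degenerate critical orbits are dense among all invariant functions \cite[Lemma 4.8]{W}. So there is an arbitrarily small invariant $g$ making the critical orbits in $S$ non-degenerate. The set $P(Z)$ contains no reducibles, because $P|_S$ is injective and $S^1$--equivariant. Multiply $g$ by a fixed invariant cutoff function which equals one near $P(Z)$ and has compact support in the irreducible part of $P(S)$, and set $f_0=f_1+g\circ P$. This does not affect (1) and (2). For small $g$, compactness \cite[Proposition 11.6.4]{KM} confines the irreducible critical points to a neighborhood of $Z$ on which the cutoff equals one. Since $G/S^1$ is finite, (3) follows.

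Finally, the gradient of $\LL+f_0$ is tangent to $\V_k$, and the Hessian at a point of $\V_k$ commutes with $\tau_k$. So the critical points of the restriction are the critical points lying in $\V_k$, and they inherit (1)--(3).
\end{proof}

\subsection{The action on the chain complex}
Properties (1)--(3) say that all critical points in the blown up configuration space are non-degenerate. Take a large Banach space $\mathcal P$ of tame perturbations \cite[Section 11.6]{KM}. By enlarging the family of cylinder functions and the weights which define it, we may assume that its norm is $\tau$--invariant and dominates the supremum norm. By \cite[Lemma 15.1.2 and Proposition 15.1.3]{KM}, there are admissible perturbations $f$, with $f-f_0$ arbitrarily small in $\mathcal P$, which have the same critical points as $f_0$ and the same gradient on a fixed neighborhood $\mathcal O\subset\V/S^1$ of the critical set. We may take $\mathcal O$ to be $\tau$--invariant. We do not ask that $f$ be invariant.

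The complex $\check C(f)$ computing $\hmto(M,\s)$ is a sum of orientation lines $o(a)$. There is one line for each of the finitely many irreducible critical points, and one for each of the reducible generators $e_0,e_1,\dots$, which correspond to the positive eigenvalues in (2) and satisfy $\gr(e_i)=\gr(e_0)+2i$. The map $\tau_*$ is induced by the composition
\[
T:\ \check C(f)\longrightarrow\check C(f\circ\tau)\longrightarrow\check C(f).
\]
The first arrow is the continuation map, that is, the map of the product cobordism. The second is the tautological isomorphism taking $o(a)$ to $o(\tau a)$. If $\tau a=a$, let $\varepsilon(a)=\pm1$ be the action of $\tau$ on $o(a)$.

\begin{lem}\label{L:diag}
For $f$ close enough to $f_0$, the continuation map can be chosen so that the diagonal entry of $T$ at an irreducible critical point $a$ is $\varepsilon(a)$ if $\tau a=a$, and zero otherwise.
\end{lem}

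\begin{proof}
Use the path $f_t=(1-\rho(t))f+\rho(t)\,f\circ\tau$, where $\rho$ increases from $0$ to $1$ over a compact interval. The entry in question counts solutions $\gamma$ on $\R\times M$ running from $a$ to $\tau^{-1}a$. Since $\LL+f$ at $a$ equals $\LL+f\circ\tau$ at $\tau^{-1}a$, the energy of such a solution is
\[
\int_\R\|\grad(\LL+f_t)(\gamma(t))\|^2\,dt=\int_\R\rho'(t)\,(f\circ\tau-f)(\gamma(t))\,dt\,\le\,2\sup|f-f_0|.
\]
The same bound holds for the total energy of a broken solution.

For $f$ close to $f_0$, all these solutions, broken or not, stay in $\mathcal O$. Otherwise there would be perturbations converging to $f_0$, and solutions $\gamma_i$ with energy tending to zero and $\gamma_i(t_i)\notin\mathcal O$ for some $t_i$. By compactness on finite cylinders \cite[Sections 10.7 and 24.5]{KM}, a subsequence of the $\gamma_i(t_i+\cdot)$ would converge on $[-1,1]\times M$ to a solution for $f_0$ of zero energy. This would be a critical point outside $\mathcal O$, which is impossible.

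Inside $\mathcal O$ the equation is the gradient flow of $\LL+f_0$, and this function has equal values at $a$ and $\tau^{-1}a$. So the solution is constant. The compactified moduli space is therefore empty if $\tau a\ne a$, and is a single point if $\tau a=a$. This point is regular because $a$ is non-degenerate, and as a constant solution it contributes the identity of $o(a)$. A further small perturbation on a compact part of the cylinder makes the remaining moduli spaces regular without changing these counts.
\end{proof}

By Section \ref{S:config}, an irreducible critical point $a$ fixed by $\tau$ is the pull back of a critical point $a'$ on exactly one $(M',\ft_k)$. Write $|a|$ and $|a'|$ for the mod 2 gradings.

\begin{lem}\label{L:sign}
One has $(-1)^{|a|}\,\varepsilon(a)=(-1)^{|a'|}$.
\end{lem}

\begin{proof}
Choose $\psi_j\in\V_k$ with $\mu_j>0$. It determines reducible generators $e$ on $M$ and $e'$ on $M'$. Both are even, and $\tau$ acts trivially on $o(e)$. Pull back a path from $a'$ to $e'$ in the blown up configuration space of $M'$. The linearized equations along this path, together with gauge fixing, give a Fredholm operator $\mathcal D$ commuting with $\tau_k$. Its index is the spectral flow of the Hessian \cite[Theorem 14.4.2]{KM}, and has the parity of $|a|$. The index of its $\tau_k$--invariant part is the spectral flow on $M'$, and has the parity of $|a'|$. Moreover, the orientation line of $\det\mathcal D$ is naturally $o(a)\otimes o(e)$; see \cite[Sections 20.3 and 20.4]{KM}. For the real vector space $H=\ker\mathcal D\oplus\coker\mathcal D$ we thus have
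\[
(-1)^{|a|}\,\varepsilon(a)=(-1)^{\dim H}\det(\tau_k\,|\,H)=\det(-\tau_k\,|\,H).
\]
Each eigenvalue $-1$ of $\tau_k$, and each conjugate pair of non-real eigenvalues, contributes a factor $1$ to the last determinant. Each eigenvalue $1$ contributes $-1$, and the number of these has the parity of $|a'|$.
\end{proof}

\subsection{Proof of Theorem \ref{T:B}}
The differential of the complex computing $\hmbar(M,\s)$ vanishes for degree reasons, so $\tau$ acts as the identity on that complex. The formulas for the differential and the cobordism map \cite[Sections 22.1 and 25.3]{KM} then show that each $e_i$ is a cycle and $Te_i=e_i$. Apply the Hopf trace formula to $\check C_{<\nu}(f)$, which contains $(\nu-\gr(e_0))/2$ reducible generators. By \eqref{E:trunc} and Lemmas \ref{L:diag} and \ref{L:sign},
\[
\Lambda(M,\s,\tau)=\sum_{k=1}^n\chi_k-\frac12\gr(e_0),
\]
where $\chi_k$ is the sum of $(-1)^{|a'|}$ over the irreducible critical points on $(M',\ft_k)$.

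Let $W$ be a $\spinc$ 4-manifold with boundary $(M,\s)$, whose Dirac operator $D^+_W$ is $\partial_t+D$ on a collar. The definition of the rational grading \cite[Definition 28.3.1]{KM} and the index theorem of \cite{APS} give
\[
-\frac12\gr(e_0)=\ind_{\mathbb C}D^+_W-\frac{c_1^2-\sign W}{8}=\xi(M,\s)-\frac18\,\etasig(M).
\]
Here, by Lemma \ref{L:pert}\,(2), the spectral boundary condition counts $\ker D$ with the positive eigenspaces. Consequently,
\[
\Lambda(M,\s,\tau)=\sum_{k=1}^n\chi_k+\xi(M,\s)-\frac18\,\etasig(M).
\]
The same formula for the trivial action on $M'$, with the restricted perturbation, reads
\[
\Lambda(M',\ft_k,\id)=\chi_k+\xi(M',\ft_k)-\frac18\,\etasig(M').
\]
Sum over $k$, subtract, and use \eqref{E:xi}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The surgery formula}\label{S:surgery}
In this section $M$, $\s$, $\tau$, and the knot exterior $N$ are as in Theorem \ref{T:C}. We only consider $\spinc$ structures which agree with $\s$ on $N$. Since the knot is null-homologous, $\s$ is the only such structure on $M$.

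\subsection{The exact triangle}
Let $X_q$ be the trace of $q$-surgery, viewed as a cobordism from $M$ to $M_q$, and let $F_q\in H_2(X_q)$ be the class of a capped off Seifert surface. The extensions of $\s$ to $X_q$ are the structures $\fx_{q,i}$, $i\in\Z$, with $\langle c_1(\fx_{q,i}),F_q\rangle=2i-q$. Their restrictions $\ft_{q,i}$ to $M_q$ are indexed by $i\in\Z/q$. Set
\[
A=\hmto(M,\s),\quad B=\bigoplus_{i\in\Z/p}\hmto(M_p,\ft_{p,i}),\quad C=\bigoplus_{j\in\Z/(p+1)}\hmto(M_{p+1},\ft_{p+1,j}).
\]
The manifolds $M$, $M_p$, $M_{p+1}$ are joined cyclically by 2-handle cobordisms $W_0$, $W_1$, $W_2$, where
\[
W_0=X_p,\qquad W_0\cup W_1=X_{p+1}\,\#\,\overline{\mathbb{CP}}{}^2,\qquad W_2=-X_{p+1}.
\]
The following theorem was proved over $\Z/2$ in \cite{KMOS}. The rational version that we use is \cite[Proposition 4.4]{LRS2}; see also \cite{QY} for integer coefficients.

\begin{thm}\label{T:triangle}
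There is an exact triangle $A\xrightarrow{\,u\,}B\xrightarrow{\,v\,}C\xrightarrow{\,w\,}A$ whose maps have the form $\sum_{\fx}\pm\,\hmto(W,\fx)$ for $W=W_0,W_1,W_2$, respectively. Each sum runs over the $\spinc$ structures on $W$ that agree with $\s$ on $N$.
\end{thm}

We will not need to know the signs. The mod 2 degree of each map is $b^+(W)$, so $u$ is odd while $v$ and $w$ are even \cite[Section 25.4]{KM}.

The translation action of the torus on $\partial N$ extends linearly over the three filling solid tori and the three 2-handles. Hence $\tau$ extends over the cobordisms. It acts trivially on their second homology: this injects into the homology relative to the incoming end, which is carried by the handles, and there $\tau$ belongs to a connected group. A $\spinc$ structure on $W_0\cup W_1$ or $W_2$ extending $\s$ is determined by the values of $c_1$ on $H_2$, so $\tau$ fixes all of them. It also preserves homology orientations. By naturality, $\tau_*$ commutes with every summand of $u$, $v$, and $w$.

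\subsection{The leading terms}
A $\spinc$ cobordism induces a map of degree $(c_1^2-2\chi-3\sign)/4$, and this number is additive under composition. Put
\[
d_q(i)=\frac{(2i-q)^2-q}{4q},\qquad i\in\Z.
\]
Then $(X_q,\fx_{q,i})$ has degree $d_q(i)-1$. The summand $w_j$ of $w$ given by $\fx_{p+1,j}$ goes from $\ft_{p+1,j}$ to $\s$ and has degree $-d_{p+1}(j)$.

The classes $F_p$ and $F_{p+1}$ form a basis of $H_2(W_0\cup W_1)$, and $E=F_{p+1}-F_p$ is the exceptional class. The extensions of $\s$ to $W_0\cup W_1$ are indexed by the pairs $(i,j)\in\Z^2$, with $c_1$ taking the values $2i-p$ and $2j-p-1$ on this basis. Two of them agree on $W_1$ exactly when they differ by a multiple of the Poincar\'e dual of $F_p$, that is, by a multiple of $(p,p+1)$. So the $\spinc$ structures on $W_1$ are the restrictions $\fy_r$ of the pairs $(r,r)$, $r\in\Z$. For such a pair $\langle c_1,E\rangle=-1$, and the blow up does not change the degree. Thus the summand $v_r$ of $v$ given by $\fy_r$ goes from $\ft_{p,r}$ to $\ft_{p+1,r}$ and has degree $d_{p+1}(r)-d_p(r)$.

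Now lower the grading on each summand $\hmto(M_q,\ft_{q,i})$ of $B$ and $C$ by
\[
\bar d_q(i)=\min_{k\in\Z}\,d_q(i-kq),
\]
and keep the grading on $A$. The minimum is attained exactly when $0\le i-kq\le q$.

\begin{lem}\label{L:degree}
In the new gradings, all $v_r$ and $w_j$ have even non-positive degree. The degree of $v_r$ is zero exactly when $|r|\le p$, and that of $w_j$ exactly when $0\le j\le p+1$.
\end{lem}

\begin{proof}
The new degrees are $\phi_{p+1}(r)-\phi_p(r)$ and $-\phi_{p+1}(j)$, where
\[
\phi_q(i)=d_q(i)-\bar d_q(i)=\max_{k\in\Z}\,\big(2ki-k(k+1)q\big).
\]
This is an even non-negative integer which vanishes exactly for $0\le i\le q$. Since $k(k+1)\ge0$, we have $\phi_{p+1}(r)\le\phi_p(r)$. Equality holds exactly when the maximum for $\phi_p(r)$ is attained at $k=0$ or $k=-1$, that is, when $|r|\le p$.
\end{proof}

The cobordisms $W_1$ and $W_2$ have $b_1=b^+=0$, so each of their $\spinc$ structures induces an isomorphism on $\hmbar$ \cite[Proposition 39.1.2]{KM}. Hence each $v_r$ and $w_j$ is an isomorphism between its source and target summands in high degrees. By Lemma \ref{L:degree}, the degrees of all the towers now lie in a single coset of $2\Z$.

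\begin{lem}\label{L:exact}
For all large $\nu$ in this coset, the maps $u$, $v$, $w$ restrict to an exact triangle $A_{<\nu}\to B_{<\nu}\to C_{<\nu}\to A_{<\nu}$.
\end{lem}

\begin{proof}
Let $\bar v$ and $\bar w$ be the degree zero parts of $v$ and $w$. Then $wv=0$ and Lemma \ref{L:degree} imply $\bar w\bar v=0$. In each large degree of the coset, $A$ has dimension one, while $B$ and $C$ have bases $b_0,\dots,b_{p-1}$ and $c_0,\dots,c_p$, with one vector from each tower. For $0<i<p$, the vector $\bar v(b_i)$ is a combination of $c_i$ and $c_{i+1}$ with non-zero coefficients, coming from $r=i$ and $r=i-p$. The vector $\bar v(b_0)$ has a non-zero $c_0$ component, coming from $r=0$ alone. So $\bar v$ is injective. Also $\bar w(c_1)=w_1(c_1)\ne0$, so $\bar w$ is surjective. By counting dimensions, $\bar v$ and $\bar w$ form a short exact sequence in each large degree.

Filtering by degree, we conclude that $v$ and $w$ give an exact sequence
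\[
0\longrightarrow B/B_{<\nu}\longrightarrow C/C_{<\nu}\longrightarrow A/A_{<\nu}\longrightarrow0.
\]
In particular, $\im u=\ker v\subset B_{<\nu}$. View the triangle of Theorem \ref{T:triangle} as an acyclic 3-periodic complex. The truncations form a subcomplex with acyclic quotient, so they are acyclic as well.
\end{proof}

\subsection{Proof of Theorem \ref{T:C}}
The triangle of Lemma \ref{L:exact} is finite dimensional and $\tau$--equivariant, and $u$ is its only odd map. Therefore
\[
\Lef(\tau_*\,|\,C_{<\nu})=\Lef(\tau_*\,|\,B_{<\nu})+\Lef(\tau_*\,|\,A_{<\nu}).
\]
By \eqref{E:trunc}, the summand of $\ft_{q,i}$ contributes $\Lambda(M_q,\ft_{q,i},\tau)+(\nu+\bar d_q(i))/2$, and $A$ contributes $\Lambda(M,\s,\tau)+\nu/2$. The terms with $\nu$ cancel. Since $\sum_{i=0}^{q-1}d_q(i)=(q-1)(q-2)/12$, we are left with
\[
\Lambda_{p+1}(M,\tau)+\frac{p(p-1)}{24}=\Lambda_p(M,\tau)+\frac{(p-1)(p-2)}{24}+\Lambda(M,\s,\tau),
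\]
which is the claimed formula. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Signature defects of the surgeries}\label{S:sign}
We return to the branched cover $\Sigma\to Y$. A Seifert surface of $K$ lifts to $\Sigma$, so the fixed knot $\widetilde K$ is null-homologous. Its meridian and longitude $\tilde\mu$, $\tilde\ell$ project to $n\mu$ and $\ell$, where $\mu$, $\ell$ are those of $K$. The map $\tau$ rotates the normal disks of $\widetilde K$, so it acts on the boundary torus by a translation of order $n$ along $\tilde\mu$. The slope $p\tilde\mu+\tilde\ell$ meets $\tilde\mu$ once. Hence $\tau$ rotates the core of the filling solid torus of $\Sigma_p$ with order $n$, and the action on $\Sigma_p$ is free. This slope projects to $np\mu+\ell$, so the quotient is $Y_{np}$.

Write $\sigma(K)=\sum_{m=1}^{n-1}\sign_{m/n}(K)$. The next lemma is classical; compare \cite[Lemma 3.1]{CG} and, for knots in homology spheres, \cite[Section 7]{RS}.

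\begin{lem}\label{L:defect}
One has $\df(\Sigma_p\to Y_{np})=\sigma(K)+\delta(n,p)$, where $\delta(n,p)$ does not depend on $Y$ or $K$.
\end{lem}

\begin{proof}
Push a Seifert surface $F$ for $K$, of genus $g$, from $\{1\}\times Y$ into $[0,1]\times Y$. The $n$-fold cyclic cover branched along it has signature $\sigma(K)$. For $Y=S^3$ this is Viro's theorem \cite{V}. In general, the cover consists of $n$ copies of $[0,1]\times Y$ attached to $F\times D^2$ along thickened copies of $F$. Its second homology is the kernel of the sum map $H_1(F)^n\to H_1(F)$, and its intersection numbers are linking numbers in $Y$ of curves pushed off $F$. So the intersection form is the same as for a knot in $S^3$ with the same Seifert matrix.

Attach 2-handles along $K$ and $\widetilde K$ with framings $np$ and $p$. The branched cover extends, with closed branch surfaces of self-intersection $np$ and $p$. Remove tubular neighborhoods of these surfaces. In both manifolds, the handle raises the signature by one and the removal lowers it by one. We obtain an unbranched $n$-fold cover $\widetilde W\to W$ with $\sign\widetilde W=\sigma(K)$ and $\sign W=0$. Its boundary consists of $\Sigma_p\to Y_{np}$, the trivial cover of $Y$, and the fiberwise $n$-fold cover between the circle bundles of degrees $p$ and $np$ over a surface of genus $g$.

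By the signature theorem of \cite{APS}, the defects of these three covers, with their boundary orientations, add up to $\sign\widetilde W-n\sign W=\sigma(K)$. The trivial cover has zero defect. Thus $\df(\Sigma_p\to Y_{np})-\sigma(K)$ depends only on $n$, $p$, and $g$. It does not depend on $g$, because the unknot has Seifert surfaces of every genus.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{T:A}}\label{S:proof}
Apply Theorem \ref{T:B} to each of the $p$ invariant $\spinc$ structures $\ft_{p,i}$ on the rational homology sphere $\Sigma_p$. Each is the pull back of $n$ structures on $Y_{np}$, and this accounts for all $np$ $\spinc$ structures on $Y_{np}$. Summing and using Lemma \ref{L:defect}, we get
\begin{equation}\label{E:cover}
\Lambda_p(\Sigma,\tau)=\Lambda_{np}(Y,\id)+\frac p8\,\big(\sigma(K)+\delta(n,p)\big).
\end{equation}
Theorem \ref{T:C} for $\widetilde K\subset\Sigma$ with $p=1$ gives
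\[
\Lambda(\Sigma,\s,\tau)=\Lambda_2(\Sigma,\tau)-\Lambda_1(\Sigma,\tau).
\]
Theorem \ref{T:C} for $K\subset Y$ and the identity map, summed over $p=n,\dots,2n-1$, gives together with \eqref{E:casson}
\[
\Lambda_{2n}(Y,\id)-\Lambda_n(Y,\id)=n\cdot\lambda(Y)-\frac{n(n-1)}8.
\]
Combining these two formulas with \eqref{E:cover} for $p=1$ and $p=2$, we obtain
\[
\Lambda(\Sigma,\s,\tau)=n\cdot\lambda(Y)+\frac18\,\sigma(K)+\frac18\,\big(2\delta(n,2)-\delta(n,1)-n(n-1)\big).
\]
The last term depends only on $n$. For the unknot in $S^3$ we have $\Sigma=S^3$ and all the other terms vanish, so the last term is zero. Since $\Lambda(\Sigma,\s,\tau)=\Lef(\tau_*)+h(\Sigma,\s)$, this proves the theorem. \qed

\begin{rmk}
As a check on signs, the $G$--signature theorem for the disk bundle of degree $p$ over $S^2$ gives $\delta(n,p)=p(n^2-1)/3-(n-1)$. So indeed $2\delta(n,2)-\delta(n,1)=n(n-1)$.
\end{rmk}

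\end{document}
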